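\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newtheoremstyle{maintheorem}{}{}{\itshape}{}{\bfseries}{}{.5em}{#1 \thmnote{#3}.}
\theoremstyle{maintheorem}
\newtheorem*{mainthm}{Theorem}
\newtheorem*{maincor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\rank}{\operatorname{rank}}
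\newcommand{\Sh}{\operatorname{Sh}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of the basis theorem for the integral polytope group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Funke's theorem that iterated shadows of segments form a basis for the Grothendieck group of integral polytopes, compatible with dimension and with all pure subgroups. The proof compares support functions on two half-spaces and involves no subdivision of polytopes. We also show that the basis can be chosen to consist of simplices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Let $H$ be a free-abelian group of finite rank $n$. Applying the Grothendieck construction to the polytopes with vertices in $H$, under Minkowski sum, yields the \emph{integral polytope group} $\P(H)$. Its quotient by translations is denoted by $\P_T(H)$. These groups receive the $L^2$-torsion polytope of Friedl--L\"uck \cite{FL}, who deduced from a theorem of Specker \cite{Specker} that they are free-abelian.

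An explicit basis was found by Funke \cite[Theorem 4.5]{Funke}. It is obtained from primitive segments by repeatedly taking \emph{shadows}. The hard part of his proof, which is the only earlier one we know, is that these polytopes generate. He stretches a polytope, cuts it in two, and subdivides one half into columns. An inclusion-exclusion formula for arbitrary polytopal subdivisions turns this into an equation in $\P_T(H)$, and a further argument with reflections handles the other half. The purpose of this note is to show that all of these steps can be avoided.

\subsection{Connections to piecewise linear functions}
Wang--Sun \cite{WS} proved that a continuous piecewise linear function of $d$ variables is a linear combination of maxima of at most $d+1$ affine functions. Hertrich--Basu--Di Summa--Skutella \cite{HBDS} and Koutschan--Moser--Ponomarchuk--Schicho \cite[Section 2]{KMPS} gave proofs in which an affine dependence forces an alternating sum of maxima to vanish. We borrow this argument in Lemma \ref{half-space}, where it shows that on a half-space every support function agrees with a combination of support functions of polytopes of dimension less than $n$. Our main observation is that two applications of this fact, one on each side of a hyperplane, already express any polytope in terms of shadows.

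\subsection{Results}
For a pure subgroup $G\subseteq H$, that is, a direct summand, we write $\P_T^m(G)\subseteq \P_T(G)$ for the span of the polytopes of dimension $\leq m$. We prove the following theorem of Funke, for the same explicit bases as in \cite{Funke}.

\begin{mainthm}[\ref{main} (Basis theorem)]
The group $\P_T(H)$ has a basis $\B_n$ with a filtration $\B_1\subseteq\dots\subseteq\B_n$ such that, for $1\leq m\leq n$, the elements of $\B_m\setminus\B_{m-1}$ are $m$-dimensional polytopes and $\B_m\cap\P_T(G)$ is a basis for $\P_T^m(G)$ whenever $G\subseteq H$ is pure.
\end{mainthm}

The shadow construction and the use of face maps to prove linear independence are Funke's. The generation argument is new, and we shorten the independence argument by working modulo polytopes of lower dimension. The comparison of opposite faces used there goes back to Hadwiger's invariants in the theory of dissections and appears in a form close to ours in \cite[Section 5]{KMPS}. None of the results just mentioned is assumed: we need only that support functions and faces are additive, and that a polytope is determined by its support function.

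The construction involves choices. Making them coherently gives a refinement that we have not found in the literature.

\begin{maincor}[\ref{simplices} (A basis of simplices)]
The basis $\B_n$ can be chosen to consist of simplices.
\end{maincor}

This may be compared with the basis of simplices for generalized permutahedra found by Danilov--Koshevoy \cite{DK} and Ardila--Benedetti--Doker \cite{ABD}.

\tableofcontents

\section{Preliminaries on polytopes and support functions}

A \emph{polytope in $H$} is the convex hull $P=\hull(A)\subseteq H\otimes\R$ of a non-empty finite set $A\subseteq H$. Its \emph{support function} is
\[ h_P\colon \Hom(H,\R)\to\R,\quad \phi\mapsto\max_{p\in P}\phi(p)=\max_{a\in A}\phi(a),\]
and its \emph{face} $F_\phi(P)$ is the subset of $P$ on which this maximum is attained. The function $h_P$ determines $P$, and
\[ h_{P+P'}=h_P+h_{P'},\qquad F_\phi(P+P')=F_\phi(P)+F_\phi(P'),\]
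see \cite[Section 1.7]{Schneider}. Hence every $x\in\P(H)$ has a support function $h_x$, which determines $x$ and is additive in $x$. Likewise $F_\phi$ extends to an endomorphism of $\P(H)$. The one-point polytopes form a subgroup $H\subseteq\P(H)$, and $F_\phi$ descends to $\P_T(H)=\P(H)/H$.

If $G\subseteq H$ is pure, then $\P(G)$ and $\P_T(G)$ are subgroups of $\P(H)$ and $\P_T(H)$, because $H$ retracts onto $G$. Note that two nested pure subgroups of equal rank coincide. For a polytope $P$ in $H$, let $L(P)$ be the smallest pure subgroup containing all differences of vertices of $P$. Its rank is $\dim P$, and $P$ is a translate of a polytope in $L(P)$. The class of $P$ lies in $\P_T(G)$ if and only if $L(P)\subseteq G$. Indeed, if $P+P'$ is a translate of $P''$ for polytopes $P',P''$ in $G$, then all differences of points of $P$ lie in $G\otimes\R$.

Let $\P^m(G)\subseteq\P(G)$ be generated by the polytopes of dimension $\leq m$. Its image in $\P_T(G)$ is $\P^m_T(G)$, and $\P_T^0(G)=0$. For $G$ of rank $m\geq1$ we put
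\[ \Q(G)=\P(G)/\P^{m-1}(G)=\P_T(G)/\P_T^{m-1}(G)\]
and write $[x]$ for the class of $x$ in $\Q(G)$.

\section{Three tools}

\subsection{Face maps}
Every pure subgroup $U\subseteq H$ is the kernel of some $\phi\colon H\to\R$, since the free-abelian group $H/U$ embeds in $\R$. The vertices of $F_\phi(P)$ then differ by elements of $U$, so $F_\phi$ maps $\P_T(H)$ to $\P_T(U)$. For $U\neq0$ we obtain a homomorphism
\[\pi_\phi\colon\P_T(H)\to\Q(U),\quad x\mapsto[F_\phi(x)].\]

\begin{lem}[Face test]\label{face test}
Let $P$ be a polytope in $H$ with $\dim P\leq\rank\, U$. Then $\pi_\phi(P)=[P]$ if $L(P)=U$, and $\pi_\phi(P)=0$ otherwise.
\end{lem}
\begin{proof}
If $L(P)\subseteq U$, then $F_\phi(P)=P$, and this has dimension less than $\rank\, U$ unless $L(P)=U$. If $L(P)\not\subseteq U$, then $\phi$ is not constant on $P$, so $\dim F_\phi(P)<\dim P\leq\rank\, U$.
\end{proof}

\subsection{Shadow maps}
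Let $G$ be free-abelian of rank $m\geq1$. An \emph{axis} of $G$ is a pair $(z,\eta)$ with $z\in G$, $\eta\in\Hom(G,\Z)$ and $\eta(z)=1$. Fix one. Given a polytope $P$ in $G$, we push each $p\in P$ in direction $z$ to the highest level of $\eta$ that meets $P$:
\[ \bar p=p+\big(h_P(\eta)-\eta(p)\big)\cdot z,\qquad \bar P=\{\bar p\mid p\in P\}.\]
Following \cite[Definition 3.2]{Funke}, we call $\Sh(P)=\hull(P\cup\bar P)$ the \emph{shadow} of $P$. Both $\bar P$ and $\Sh(P)$ are polytopes in $G$. We have $L(\bar P)\subseteq\ker\eta$, and $\dim\Sh(P)\leq\dim P+1$ because $\Sh(P)\subseteq P+\R z$.

\begin{lem}[Shadow formula]\label{shadow}
The map $\Sh$ extends to an endomorphism of $\P(G)$, and for $x\in\P(G)$ and $\phi\in\Hom(G,\R)$ we have
\begin{equation}\label{formula}
h_{\Sh(x)}(\phi)=
\begin{cases}
h_x(\phi) & \text{if }\phi(z)\leq0,\\
h_x\big(\phi-\phi(z)\eta\big)+\phi(z)\,h_x(\eta) & \text{if }\phi(z)\geq0.
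\end{cases}
\end{equation}
For a polytope $P$, the face $F_\phi(\Sh(P))$ equals $F_\phi(P)$ if $\phi(z)<0$, and $F_\phi(\bar P)$ if $\phi(z)>0$.
\end{lem}
\begin{proof}
Each $\bar p-p$ is a non-negative multiple of $z$. So $\phi(\bar p)\leq\phi(p)$ if $\phi(z)\leq0$, and $\phi(\bar p)\geq\phi(p)$ if $\phi(z)\geq0$, with equality only when $\phi(z)=0$ or $\bar p=p$. This gives the claim about faces. As $\phi(\bar p)=(\phi-\phi(z)\eta)(p)+\phi(z)h_P(\eta)$, it also gives \eqref{formula} for $x=P$. The right-hand side of \eqref{formula} is additive in $x$, hence so is $\Sh$.
\end{proof}

\subsection{Restriction to a half-space}
The next proof is a homogeneous version of the argument in \cite[Lemmas 2.1 and 2.3]{KMPS}.

\begin{lem}[Half-space lemma]\label{half-space}
Let $G$ be free-abelian of rank $m$ and let $0\neq z\in G$. For each $x\in\P(G)$ there is $y\in\P^{m-1}(G)$ such that $h_x(\phi)=h_y(\phi)$ whenever $\phi(z)\geq0$.
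\end{lem}
\begin{proof}
It suffices to treat $x=\hull(A)$ for finite $A\subseteq G$, and we use induction on $|A|$. If $\dim\hull(A)<m$, take $y=x$. Otherwise we can write $z=\sum_{a\in A}\lambda_a a$ with real coefficients of sum $0$. The sets $A_+$ and $A_-$ on which $\lambda$ is positive, respectively negative, are non-empty.

Let $\phi(z)\geq0$. Then the $|\lambda|$-weighted average of $\phi$ over $A_-$ is at most the one over $A_+$, so $\phi(a)\leq\phi(b)$ for some $a\in A_-$ and $b\in A_+$. Deleting $a$ from a set containing $b$ does not change the maximum of $\phi$. Pairing $S\subseteq A_-\setminus\{a\}$ with $S\cup\{a\}$ therefore shows that
\[ \sum_{S\subseteq A_-}(-1)^{|S|}\,h_{\hull(A\setminus S)}(\phi)=0.\]
The term with $S=\emptyset$ is $h_x(\phi)$, and the induction hypothesis applies to all the others.
\end{proof}

\section{The basis theorem}

\subsection{The induction step: Raising the dimension}
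Let $G$ be free-abelian of rank $m\geq2$ with an axis $(z,\eta)$.

\begin{dfn}
A pure subgroup $U\subseteq G$ is \emph{slanted} if it has rank $m-1$, does not contain $z$, and is different from $\ker\eta$.
\end{dfn}

Since a shadow raises the dimension by at most one, $\Sh$ induces a homomorphism $\Q(U)\to\Q(G)$ for every slanted $U$.

\begin{prop}[Raising the dimension]\label{step}
These homomorphisms form an isomorphism
\[ \Sh\colon\bigoplus_{U\text{ slanted}}\Q(U)\longrightarrow\Q(G).\]
\end{prop}
\begin{proof}
\emph{Surjectivity.} Let $x\in\P(G)$. Applying Lemma \ref{half-space} to $z$ and then to $-z$, we find $y,y'\in\P^{m-1}(G)$ such that the support function of $w=x-y$ vanishes where $\phi(z)\geq0$, and that of $w-y'$ vanishes where $\phi(z)\leq0$. The functional $\phi-\phi(z)\eta$ always lies in both half-spaces, and $\eta$ lies in the first. Hence \eqref{formula} gives
\[ \Sh(w)=w\qquad\text{and}\qquad\Sh(w-y')=k\cdot[0,z],\]
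where $k=h_{w-y'}(\eta)\in\Z$ and $[0,z]$ is the segment, whose support function is $\max(0,\phi(z))$. Therefore
\begin{equation}\label{decomposition}
x=y+\Sh(y')+k\cdot[0,z].
\end{equation}
It follows that $\Q(G)$ is generated by the shadows of polytopes $P$ with $\dim P\leq m-1$. If $L(P)$ is not slanted, then $\dim P\leq m-2$, or $z\in L(P)$, or $L(P)=\ker\eta$. In each case $\dim\Sh(P)\leq m-1$, so $[\Sh(P)]=0$.

\smallskip
\emph{Injectivity.} Let $U$ be slanted, and choose $\phi\colon G\to\R$ with kernel $U$ and $\phi(z)<0$. By Lemma \ref{face test}, applied inside $G$, the maps $\pi_\phi$ and $\pi_{-\phi}$ agree on polytopes of dimension $\leq m-1$. Their difference thus defines a homomorphism $D_U\colon\Q(G)\to\Q(U)$. If $P$ is a polytope in a slanted subgroup $U'$, then Lemmas \ref{shadow} and \ref{face test} yield
\[ D_U[\Sh(P)]=\pi_\phi(P)-\pi_{-\phi}(\bar P)=
\begin{cases}
[P] & \text{if }U'=U,\\
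0 & \text{if }U'\neq U.
\end{cases}\]
Here $\pi_{-\phi}(\bar P)=0$ because $L(\bar P)\subseteq\ker\eta\neq U$. So $D_U\circ\Sh$ is the projection to the summand $\Q(U)$, and $\Sh$ is injective.
\end{proof}

\subsection{The final step: Assembling the basis}

\begin{constr}\label{construction}
Choose an axis $(z_G,\eta_G)$ for every non-zero pure subgroup $G\subseteq H$, and let $\Sh_G$ be its shadow map. Define sets $\C(G)$ of polytopes in $G$ by $\C(G)=\{[0,z_G]\}$ if $G$ has rank $1$, and otherwise by
\[ \C(G)=\{\Sh_G(B)\mid B\in\C(U)\text{ for some slanted }U\subseteq G\}.\]
For $0\leq m\leq n$, let $\B_m\subseteq\P_T(H)$ consist of the translation classes of the polytopes in all $\C(G)$ with $1\leq\rank\, G\leq m$.
\end{constr}

\begin{rmk}
In \cite[Construction 4.4]{Funke}, a pure subgroup is identified with $\Z^m$, shadows are cast downwards along the last coordinate, and those of dimension $m$ are kept. This is the above construction for the axis $(-e_m,-x_m)$. So every basis built there is covered.
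\end{rmk}

\begin{thm}[Basis theorem]\label{main}
For any choice of axes and any $1\leq m\leq n$, the sets of Construction \ref{construction} satisfy:
\begin{enumerate}
\item every element of $\B_m\setminus\B_{m-1}$ is a polytope of dimension $m$;
\item if $G\subseteq H$ is pure, then $\B_m\cap\P_T(G)$ is a basis for $\P_T^m(G)$.
\end{enumerate}
Thus $\B_n$ is a basis for $\P_T(H)$. Any set of representatives of $\B_n$ in $\P(H)$, together with any basis of $H$, is a basis for $\P(H)$.
\end{thm}
\begin{proof}
If $U$ has rank $1$, then $\Q(U)=\P_T(U)$ is identified with $\Z$ by lattice length, and $[0,z_U]$ is a generator. Proposition \ref{step} and induction on the rank now show that $\C(U)$ maps bijectively to a basis for $\Q(U)$, for every non-zero pure $U\subseteq H$. In particular each $B\in\C(U)$ is non-zero in $\Q(U)$, so $L(B)=U$. This proves (1). It also shows that $\B_m\cap\P_T(G)$ is made up of the sets $\C(U)$ with $U\subseteq G$ and $\rank\, U\leq m$.

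A polytope $P$ in $G$ of dimension $j\geq1$ is, modulo $\P_T^{j-1}(G)$, an integer combination of $\C(L(P))$. By induction on $j$, the set $\B_m\cap\P_T(G)$ generates $\P_T^m(G)$.

Suppose that $\sum\lambda_B B=0$ is a non-trivial relation among elements of $\B_n$, written with all $\lambda_B\neq0$. Let $B_0$ be a term of maximal dimension, put $U=L(B_0)$, and take $\phi\colon H\to\R$ with kernel $U$. By Lemma \ref{face test}, the map $\pi_\phi$ sends the terms in $\C(U)$ to their classes and all other terms to $0$. We get a non-trivial relation among the basis elements of $\Q(U)$, a contradiction. This proves (2).

The last claim holds because $\P_T(H)=\P(H)/H$.
\end{proof}

\subsection{A special case: Simplices}
Let $H=\Z^n$. For a non-zero pure subgroup $G$, let $i(G)$ be the first coordinate that does not vanish on $G$. Take for $\eta_G$ the positive multiple of this coordinate which maps $G$ onto $\Z$, and for $z_G$ any element of $G$ with $\eta_G(z_G)=1$.

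\begin{cor}[A basis of simplices]\label{simplices}
For these axes, every element of $\B_n$ is a simplex.
\end{cor}
\begin{proof}
We show by induction on $m=\rank\, G$ that each element of $\C(G)$ has the form $\hull(0,u_1,\dots,u_m)$ with $\eta_G(u_1)=\dots=\eta_G(u_m)>0$. Having dimension $m$, it is then a simplex. For $m=1$ take $u_1=z_G$.

Let $U\subseteq G$ be slanted. As $\eta_G$ does not vanish on $U$, we have $i(U)=i(G)$, so $\eta_G|_U$ is a positive multiple of $\eta_U$. An element of $\C(U)$ can thus be written as $B=\hull(0,u_1,\dots,u_{m-1})$, where $\eta_G$ takes the same value $d>0$ on all $u_j$. The map $p\mapsto\bar p$ fixes the $u_j$ and sends $0$ to $dz_G$. Hence
\[\Sh_G(B)=\hull(0,u_1,\dots,u_{m-1},dz_G).\qedhere\]
\end{proof}

\begin{ex}
Take $H=\Z^2$ and $z_H=e_1$. The basis consists of the primitive segments and the triangles with vertices $(0,0)$, $(a,b)$, $(a,0)$, where $a>0$ and $b\neq0$ are coprime. For $x=\hull(0,e_1,e_2)$, the proof of Proposition \ref{step} can be run with $y=[e_1,e_2]$ and $y'=[0,e_2]-[e_1,e_2]$. Then $k=1$, and \eqref{decomposition} reads
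\[ x=[e_1,e_2]+[0,e_2]-\hull(e_1,e_2,e_1+e_2)+[0,e_1].\]
The triangle on the right is a translate of the basis element with $(a,b)=(1,-1)$.
\end{ex}

\end{document}
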